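\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sec}{\mathrm{Sec}}

\title{Seidel elements and the disk potential of a fibered Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

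\begin{document}

\begin{abstract}
We study the disk potential of a Lagrangian that fibers, with monotone fiber, over a Lagrangian in the base of a Hamiltonian fibration. For product Lagrangians in K\"ahler fibrations with compact structure group, Schultz gave a formula for the leading terms in which each rigid disk in the base contributes one lift. We show that this formula fails in general, and we prove a corrected one that needs none of these hypotheses: each rigid disk contributes its relative Seidel element. For products we also evaluate the contribution of non-rigid disks, which is a bulk deformation of the base potential by characteristic classes. We show that no such formula holds to all orders, and we compute the full potential for two classes of Fano fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the Floer theory of a Lagrangian is controlled by its disk potential, the weighted count of the rigid holomorphic disks that it bounds. The potential decides whether Floer cohomology is defined, and for a torus its critical points detect non-displaceability. The count is difficult to carry out directly, so one would like to know whether, in a fiber bundle, it can be assembled from the base and the fiber. We work in the following setting.

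\begin{definition}
A \emph{Hamiltonian fibration} is a bundle $F\to E\xrightarrow{\pi}B$ of closed connected manifolds, with a symplectic form $\omega_B$ on $B$ and a closed two-form $a$ on $E$ that restricts to a symplectic form $\omega_F$ on each fiber. We give $E$ the weak coupling form $\omega_K=a+K\pi^*\omega_B$, $K\gg0$.
\end{definition}

\begin{definition}
A \emph{fibered Lagrangian} is a subbundle $L_F\to L\to L_B$ of closed connected manifolds such that $a|_L=0$, $L_B\subset B$ is Lagrangian, and $L_F\subset F$ is a monotone Lagrangian: $\omega_F=\lambda\mu$ on $\pi_2(F,L_F)$ for some $\lambda>0$. We fix an orientation and a relative spin structure on $L_B$, and an orientation and a spin structure on the vertical tangent bundle $T^vL$.
\end{definition}

The closest earlier work is that of Schultz \cite{Sch}. He assumes that $F$ is K\"ahler, that the structure group is a compact Lie group acting holomorphically, that $B$ and $L_B$ are rational, and that $L=L_B\times L_F$ in a trivialization of $E$ over $L_B$. He considers the second order potential, which consists of the vertical terms together with the non-vertical terms of least area. His main theorem \cite[Thm.~1.2]{Sch} states that it is a sum of the potential of $L_F$ and of vertically constant lifts of rigid configurations in the base, one lift for each, with output the maximum of a critical fiber. This cannot hold as stated.

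\begin{theorem}\label{counter}
There is a Lagrangian $S^1\times S^2$, fibered over the equator of $S^2$ and satisfying all the hypotheses of \cite[Thm.~1.2]{Sch}, with the following properties. One hemisphere has no lift of vertical Maslov index zero. For every rank one local system and all large $K$, the second order potential has a non-zero coefficient at the minimum of a critical fiber.
\end{theorem}

The lift in \cite{Sch} is obtained by flattening the connection over a base disk with a complex gauge transformation. The boundary condition then becomes a loop of Lagrangians in $F$. A constant section need not satisfy this condition, and the loop may force sections of negative Maslov index to exist. Both things happen in Theorem~\ref{counter}, which therefore also contradicts \cite[Cor.~5.1, Prop.~5.2, Cor.~7.1]{Sch}. The correct formula has to count all the sections.

\subsection{Floer theoretic results}

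Let $R$ be a commutative ring and let $A\mapsto z^A$ be a homomorphism $H_2(E,L)\to R^\times$. One can take the group ring. One can also take the complex Novikov field $\Lambda$, with $z^A=\Hol_\rho(\partial A)\,t^{\omega_K(A)}$ for a rank one local system $\rho$.

Fix a tame almost complex structure $J_B$ and a Morse function on $L_B$ with a unique maximum $b$. A critical point $x$ has degree $|x|=\dim W^+(x)$, where $W^+(x)$ is its stable manifold under the negative gradient flow. For $0\neq\beta\in H_2(B,L_B)$, let $\M(\beta,x)$ be the space of $J_B$-holomorphic disks $v$ of class $\beta$ with $v(1)\in W^+(x)$, up to reparametrization. Its expected dimension is
\[
d(\beta,x)=\mu(\beta)+|x|-2 .
\]
We call $(\beta,x)$ \emph{unbroken} if $\M(\beta,x)$ is regular and equal to its own compactification (Definition~\ref{unbrokendef}). For generic $J_B$ and $d(\beta,x)=0$, this holds whenever the area of $\beta$ is less than twice the least area of a non-constant holomorphic disk or sphere. It also holds whenever $L_B$ is monotone, $\mu(\beta)=2$ and $x=b$.

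The potential $\nu^0_L$ counts rigid treed disks with one output and no inputs. Let $\nu^0_{\beta,x}$ be the part that has base class $\beta$ and output above $x$. It lies in the pearl complex $CF(L_x)$ of the fiber above $x$. We write $\one$ for the maximum of the fiber above $b$, and $W_F$ for the weighted count of Maslov index two disks through a point of $L_F$.

Counting holomorphic sections over a closed family $N$ of \emph{smooth} disks in $(B,L_B)$ gives a class $\Psi(N)\in HF(L_x)$ that depends only on the bordism class of the family (Section~\ref{lifting}). For a single disk $v$ we write $S(v)$. This is the relative Seidel element \cite{HL} of the loop of Lagrangians obtained by trivializing $v^*E$. In general $\Psi$ is a form of Savelyev's quantum Maslov class \cite{Sav25}.

\begin{theorem}\label{main}
Let $L$ be any fibered Lagrangian in a Hamiltonian fibration, and let $(\beta,x)$ be unbroken. For generic fibered data as in Section~\ref{prelim}, the treed disks of index zero above $(\beta,x)$ are regular and finite in number, $\nu^0_{\beta,x}$ is a cocycle, and
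\begin{equation}\label{maineq}
[\nu^0_{\beta,x}]=\Psi\big(\M(\beta,x)\big)\in HF(L_x).
\end{equation}
If $d(\beta,x)=0$, the right side is $\sum_v\varepsilon(v)S(v)$, where $\varepsilon(v)$ is the sign of $v$ in the potential of $L_B$. The terms of base class zero add up to $W_F\cdot\one$.
\end{theorem}

For example, if $L_B$ is monotone, then up to a coboundary the part of $\nu^0_L$ above $b$ is
\[
W_F\cdot\one+\sum_{\mu(v)=2,\ v(1)=b}\varepsilon(v)\,S(v)+\big(\text{terms with }\mu(\beta)\geq4\big).
\]
The theorem assumes nothing about triviality of $L$, the structure group, integrability or rationality.

In Schultz's setting, \eqref{maineq} can be evaluated in every dimension. Let $\CO:QH(F)\to HF(L_F)$ be the closed--open map and $\cS$ the Seidel representation \cite{Sei}.

\begin{theorem}\label{bulk}
Let $E=P\times_GF$ for a Hamiltonian action of a compact connected Lie group $G$. Let $P$ be trivialized over $L_B$, let $L=L_B\times L_F$, and take $R=\Lambda$. Let $\theta_i$ be the generators of degree at least four of the polynomial ring $H^*(BG;\Q)$. There are classes $s_i\in QH(F)$, depending only on the action and on the $\theta_i$, with the following property. Put
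\[
\mathfrak b=\sum_i\theta_i(P)\,s_i\in H^*\big(B,L_B;QH(F)\big).
\]
Then for every closed connected family $\bv:N\times D\to B$ containing the disk $v$,
\begin{equation}\label{bulkeq}
\Psi(N)=\Hol_\rho(\partial v)\,t^{e(v)}\;\CO\Big(\cS(\gamma_v)*\int_N\exp\Big(\int_D\bv^*\mathfrak b\Big)\Big).
\end{equation}
Here $\gamma_v\in\pi_1(G)$ classifies $v^*P$ relative to the boundary, and $e(v)$ is the area defined in \eqref{area}. If $N$ is a point, the formula also holds for $G=\Ham(F)$. If $E=\p(V)$ for a Hermitian bundle $V$ of rank $r$, and $h$ is the hyperplane class, then
\begin{equation}\label{projb}
\mathfrak b=\sum_{j=1}^{r-1}(-1)^j(j-1)!\;\ch_{j+1}(V)\,h^{-j}.
\end{equation}
\end{theorem}

The integral over $N$ counts disks with any number of interior points constrained to $\mathfrak b$. It is thus a coefficient of the potential of $L_B$, bulk deformed by a class with values in $QH(F)$. It can be non-zero when the potential of $L_B$ vanishes (Section~\ref{rp3}).

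One would most like to have \eqref{maineq} for every class $\beta$, that is, a formula for the full potential that depends only on the topology of the fibration and on the moduli spaces of the base. No such formula exists.

\begin{theorem}\label{sharp}
There are a product torus in $\mathrm{Flag}(\C^3)\to\p^2$, a base class $\beta$ of Maslov index four, and two fibered complex structures with the same $J_B$ and the same vertical part, such that all treed disks of index zero are regular for both structures but the two classes $[\nu^0_{\beta,b}]\in HF(L_F)$ are different.
\end{theorem}

For a given complex structure the full potential can sometimes be found. We do this in two cases, stated precisely in Section~\ref{full}. If the structure group preserves $L_F$, then under a positivity assumption Schultz's formula holds to all orders, and $L$ need not be a product (Theorem~\ref{invariant}). The second case needs no symmetry of $L_F$. Here $B$ is toric, and $E$ is a Fano manifold obtained from $B\times\p^{r-1}$ by elementary transformations along toric divisors and hyperplanes $H_i$ that miss $L_F$. We prove (Theorem~\ref{hecke}) that
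\begin{equation}\label{heckeeq}
\nu^0_L=\Bigg(\sum_{j\in I_0}z_j+\sum_{w}\varepsilon(w)\,z^{w}\prod_{i=1}^m\Big(1+\sum_{j\in I_i}z_j\Big)^{w\cdot H_i}\Bigg)\one .
\end{equation}
The $z_j$ are the terms of the toric potential of $L_B$, the sets $I_i$ index the divisors that are paired with $H_i$, and $w$ runs over the disks counted by $W_F$.

We finish with some comments on scope and on related work. Outside Section~\ref{full} we do not compute terms above broken pairs. Theorem~\ref{sharp} shows that decomposable classes must be excluded in general, but we also leave out two cases where a formula may well exist. These are families of disks that degenerate to a sphere or to a broken flow line, and the rigid base configurations with several disks that can occur when $L_B$ bounds disks of non-positive index. We prove no new non-displaceability results.

The invariant $\Psi$ is not ours. Sections with a loop of Lagrangians as boundary condition were counted by Akveld--Salamon \cite{AS} and Hu--Lalonde \cite{HL}, and the version with pearls appears in \cite{CC,Hyv}. What we add is its identification with terms of the potential, and its evaluation. The case of Theorem~\ref{bulk} where $N$ is a point adapts the comparison of absolute and relative Seidel elements in \cite{HL}. Seidel elements were related to potentials of a different kind of bundle in \cite{GI}, and deformations like \eqref{projb} occur in the closed theory of projective bundles \cite{IK}. Theorem~\ref{invariant} uses Schultz's trivialization argument, which Kim \cite{Kim} has applied to principal bundles. A lifting formula for circle bundles over Lagrangians in a hypersurface is proved in \cite{DTVW}. The factors in \eqref{heckeeq} have the form of the wall-crossing factors of \cite{Aur,AAK}.

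\subsection{Outline}
Section~\ref{prelim} sets up fibered data, treed disks and pearls. In Section~\ref{lifting} we count lifts of a family of disks, and in Section~\ref{mainproof} we prove Theorem~\ref{main}. Section~\ref{trivial} contains the proof of Theorem~\ref{bulk}, and Section~\ref{full} the two formulas for the full potential. The examples, including Theorems~\ref{counter} and~\ref{sharp}, are in Section~\ref{apps}.

\section{Symplectic fibrations and treed disks}\label{prelim}

\subsection{Fibered almost complex structures}
The $a$-orthogonal complement $H$ of $T^vE$ is a connection with symplectic parallel transport. The vertical part of a vector tangent to $L$ is $a$-orthogonal to $T^vL$, so it lies in $T^vL$. Hence transport along $L_B$ preserves $L$.

An almost complex structure $J$ on $E$ is \emph{fibered} if $\pi$ is $(J,J_B)$-holomorphic and $a$ tames the restriction $J^v$ to $T^vE$. In the splitting $T^vE\oplus H$,
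\[
J=\begin{bmatrix}J^v&Y\\0&J_B\end{bmatrix},\qquad J^vY+YJ_B=0 .
\]
The Hamiltonian perturbations of \cite{Sch} are of this form. For a disk $u$ in $(E,L)$ we have $\mu(u)=\mu(\pi\circ u)+\mu^v(u)$, where $\mu^v$ is the Maslov index of $(T^vE,T^vL)$.

\begin{lemma}\label{energy}
\begin{enumerate}
\item A compact family of fibered structures is tamed by $\omega_K$ for all large $K$.
\item Let $v$ be a smooth disk in $(B,L_B)$ and $u$ a smooth lift with boundary in $L$. Then $\int u^*a-\lambda\mu^v(u)$ depends only on the homotopy class of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi=\xi^v+\xi^h$ we have $\omega_K(\xi,J\xi)\geq c|\xi^v|^2-C|\xi^v||\xi^h|+(cK-C)|\xi^h|^2$ with uniform constants $c,C>0$. This gives (1).

Both terms in (2) are homotopy invariant, and a homotopy of $v$ lifts. Since $L_F$ is connected, two lifts of $v$ can be deformed to agree at $1$. By the homotopy sequence of the fibration they then differ by an element of $\pi_2(F,L_F)$, on which $a-\lambda\mu^v$ vanishes.
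\end{proof}

\subsection{Treed disks}
Let $X_B$ be a Morse--Smale negative gradient on $L_B$. Let $X$ be a lift to $L$ whose restriction to each critical fiber is a Morse--Smale negative gradient with a unique maximum. A \emph{treed disk} is a rooted tree of $J$-holomorphic disks, with trees of spheres attached at interior points. Adjacent disks are joined at boundary points by possibly broken flow lines of $X$, of length in $[0,\infty]$. The root edge is a possibly broken flow line ending at a critical point $y$, the \emph{output}. There are no inputs, and constant components are required to be stable.

The \emph{index} of a treed disk of class $A$ is $\mu(A)+|y|-2$. The potential $\nu^0_L$ is the sum of $\pm z^Ay$ over the treed disks of index zero. In general the equations must be perturbed to define this sum. We use it only where we show that the unperturbed spaces are regular.

\begin{definition}\label{unbrokendef}
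The pair $(\beta,x)$ is \emph{unbroken} if $\M(\beta,x)$ is cut out transversely, consists of somewhere injective disks, and contains every treed disk in $(B,L_B)$ of class $\beta$ and output $x$.
\end{definition}

By Gromov compactness, $\M(\beta,x)$ is then a closed oriented manifold.

\begin{lemma}\label{unbrokenlem}
Let $J_B$ be generic. Suppose that $\beta\neq0$ is not a sum of two or more classes of non-constant $J_B$-holomorphic disks or spheres. If $d(\beta,x)\leq0$, then $(\beta,x)$ is unbroken. If no $J_B$-holomorphic sphere has class $\beta$, then $(\beta,b)$ is unbroken.
\end{lemma}

\begin{proof}
A treed disk of class $\beta$ has exactly one non-constant component. It is somewhere injective, because the class of any holomorphic disk or sphere is a sum of positive multiples of classes of simple ones (see \cite{Laz} for disks). So it is regular, and evaluation is transverse to the stable manifolds. By stability the configuration is a single disk, or a sphere attached to a constant disk.

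Spheres occur in dimension at most $d(\beta,x)-2$. A root edge that breaks at $x'$ has $|x'|<|x|$, so broken configurations occur in dimension less than $d(\beta,x)$. This proves the first claim. For the second, $W^+(b)=\{b\}$, so the root edge cannot break.
\end{proof}

The hypothesis on $\beta$ holds in the two situations named in the introduction.

Given an unbroken pair, choose a flow-invariant closed ball $U_x\subset W^+(x)$ that contains $v(1)$ for all $v\in\M(\beta,x)$. For $x=b$ this is a point. Trivialize $(E,L)$ symplectically over $U_x$. We always take data such that, over $U_x$, $J^v$ equals a fixed $J_F$ and $X=X_B\oplus X_F$. The balls for different $x$ are disjoint, so this can be arranged for finitely many pairs at once. \emph{Generic fibered data} means that $J_F$ is generic and that, with $J^v$ and $X$ fixed, $Y$ is generic.

\subsection{Pearls}
Put $k=\dim L_F$ and let $\phi_s$ be the flow of $X_F$. A \emph{tail} from a point $m\in L_F$ to a critical point $y$ is a string of $l\geq0$ non-constant $J_F$-holomorphic disks $w_1,\dots,w_l$, taken up to reparametrizations fixing $\pm1$, with
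\[
w_1(-1)=\phi_{s_0}(m),\qquad w_{i+1}(-1)=\phi_{s_i}(w_i(1)),\qquad w_l(1)\in W^+(y).
\]
For $l=0$ we require $m\in W^+(y)$. We allow lengths $s_i=0$, and we allow flow lines to break. The \emph{codimension} of a tail is the number of zero lengths plus the number of breakings. A tail is \emph{reduced} if, in each unbroken piece, the disks are simple and none has its image contained in the union of the others.

The differential $\delta$ of the pearl complex $CF(L_F)$ counts rigid strings of this kind between two critical points. We use the following facts from \cite[\S3]{BC07}, which rest on \cite{Laz}.

\begin{lemma}\label{tails}
For generic $J_F$ the following hold.
\begin{enumerate}
\item The reduced tails to $y$ of class $A$ and of a given type of codimension $c$ form a manifold of dimension $|y|+\mu(A)-c$.
\item If $k\geq3$ and a tail is not reduced, then there is a reduced tail with the same endpoints whose Maslov index is smaller by at least two.
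\item Every tail of Maslov index at most three is reduced.
\end{enumerate}
\end{lemma}

We recall the reason for (2). When $k\geq3$ and $J_F$ is generic, every disk factors through a simple disk. Moreover, if two simple disks meet in an infinite set, then one contains the other, and likewise for their boundaries. So one passes to simple disks, and then replaces the part of the string between two nested disks by the larger of them. Part (3) holds because such a tail has at most one disk, of minimal index.

We use the orientations of \cite[Ch.~8]{FOOO} and \cite[App.~A]{BC12}. Call the restriction of a Cauchy--Riemann operator on $D$ to sections vanishing at $1$ the \emph{pointed operator}. Its index is the Maslov index, which is even. The (relative) spin structure orients its determinant line, compatibly with direct sums, and a constant disk has sign $+1$.

\section{Lifting families of disks}\label{lifting}

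A \emph{family of disks} is a compact oriented manifold $N$, possibly with boundary, together with a smooth map
\[
\bv:N\times(D,\partial D,1)\to(B,L_B,U_x),\qquad v_n=\bv(n,\cdot).
\]
The disks need not be holomorphic. A \emph{datum} is a smooth family of fibered almost complex structures on the bundles $v_n^*E\to D$, equal to $J_F$ on the fiber above $1$. Any two data are homotopic.

Let $\Sec(N)$ be the space of pairs $(n,u)$, where $u$ is a holomorphic section of $v_n^*E$ with boundary in $v_n^*L$. Its expected dimension at $(n,u)$ is $\dim N+k+\mu^v(u)$. The datum is \emph{regular} if $\Sec(N)$ is cut out transversely, the map $(n,u)\mapsto u(1)$ is transverse to the starting point map of each manifold in Lemma~\ref{tails}(1), and the same holds over $\partial N$.

\begin{lemma}\label{generic}
Generic data are regular, and a regular datum on $\partial N$ extends to a regular datum on $N$.
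\end{lemma}

\begin{proof}
Varying $Y$ changes the Cauchy--Riemann equation at a solution by an arbitrary $(0,1)$-form supported in the interior of $D$. These forms, together with the closed image of the pointed operator, span the target. So the universal space of sections is a Banach manifold on which evaluation at $1$ is a submersion. Now apply the Sard--Smale theorem as in \cite[\S3.2, \S3.4]{MS}, keeping the datum fixed near $\partial N$ if it is given there.
\end{proof}

A \emph{configuration} over $N$ consists of $(n,u)\in\Sec(N)$, a tail from $u(1)$ to a critical point $y$, and possibly some \emph{side branches}. These are trees of vertical disks and spheres, each with a non-constant component, attached to the section or anywhere along the tail. The \emph{index} of a configuration is $\dim N+|y|$ plus its total vertical Maslov index.

\begin{lemma}\label{nobubbles}
For a regular datum, a configuration of index $i\leq1$ has no side branches, and its tail is reduced and has codimension at most $i$. The configurations whose tails have codimension $c$ form a manifold of dimension $i-c$.
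\end{lemma}

\begin{proof}
For configurations with a reduced tail and no side branches, the dimension is $i-c$ by regularity. In particular there are none of negative index.

Now take any configuration of index $i\leq1$ and delete its side branches. By monotonicity, each deletion lowers the index by at least two. If $k\geq3$, replace the tail by a reduced one. If this changes the tail, the index drops by at least two again. If $k\leq2$, the existence of $u$ gives $\dim N+k+\mu^v(u)\geq0$. The class $A$ of the tail then satisfies
\[
\mu(A)\leq1-\dim N-\mu^v(u)\leq k+1\leq3,
\]
so the tail is already reduced. In both cases, any change would produce a reduced configuration of negative index. So nothing was changed.
\end{proof}

We orient these manifolds by $TN$, the determinant line of the vertical pointed operator, and the space of tails, in this order. Define
\[
\psi(N)=\sum\pm z^{[u]+A}\,y\in CF(L_x),
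\]
where the sum runs over the configurations of index zero and $A$ is the class of the tail.

\begin{proposition}\label{psi}
The sum is finite. If $N$ is closed, then $\psi(N)$ is a cocycle. Its class $\Psi(N)$ is independent of the regular datum and depends only on the oriented bordism class of $(N,\bv)$.
\end{proposition}

\begin{proof}
Fixing the index fixes the total vertical Maslov index for each output. By Lemma~\ref{energy}(2) it therefore bounds the total $a$-area. By Lemma~\ref{energy}(1), applied to the bundles $v_n^*E\to D$, there is a constant $C$ such that $v_n^*a+C\,d\mathrm{vol}_D$ tames the datum for all $n$. Hence Gromov compactness applies, and every sequence of configurations of fixed index has a subsequence converging to a configuration of the same index. In index zero the limit lies in a zero-dimensional manifold by Lemma~\ref{nobubbles}. This proves finiteness.

In index one, Lemma~\ref{nobubbles} leaves four kinds of ends:
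\begin{enumerate}
\item an edge length tends to zero;
\item a disk of the tail splits in two between its marked points, or a disk bubbles off the section at $1$;
\item a flow line breaks;
\item $n$ reaches $\partial N$.
\end{enumerate}
Ends of the first two kinds converge to the same objects, namely configurations with one edge of length zero. By the gluing theorem at a transverse boundary node \cite[\S4]{BC07}, each such object is the limit of exactly one end of each kind, and the two signs are opposite \cite[App.~A]{BC12}. Ends of the third kind are counted by $\delta\psi(N)$, and those of the fourth kind by $\psi(\partial N)$. Therefore
\[
\delta\psi(N)=\pm\psi(\partial N).
\]
For closed $N$ this says that $\psi(N)$ is a cocycle. Applied to a bordism, with a datum extended by Lemma~\ref{generic}, it gives the remaining claims.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

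Let $(\beta,x)$ be unbroken and put $N=\M(\beta,x)$. The group $\mathrm{Aut}(D,1)$ is contractible and acts freely on the parametrized disks. We can therefore choose parametrizations smoothly over $N$, which makes $N$ a closed family of disks. Each $v_n$ is $J_B$-holomorphic, so a fibered $J$ pulls back to a datum on this family. The holomorphic sections for this datum are exactly the $J$-holomorphic lifts of the $v_n$.

\begin{lemma}\label{downstairs}
For generic $Y$ the datum induced by $J$ is regular.
\end{lemma}

\begin{proof}
Let $u$ be a lift of $v=v_n$. There is an open set $O$ in the interior of $D$ on which $dv\neq0$ and $v^{-1}(v(\zeta))=\{\zeta\}$. A variation $\dot Y$ changes the equation by $\frac12\dot Y\circ dv\circ j$. At $\zeta\in O$ this can be any vertical $(0,1)$-form.

Suppose that $\eta$ annihilates these variations and the image of the vertical pointed operator. Then $\eta$ solves the adjoint equation in the interior of $D$, so it is smooth there. Taking $\dot Y$ supported near $u(\zeta)$ shows that $\eta(\zeta)=0$ for each $\zeta\in O$. By unique continuation $\eta=0$. The rest of the proof of Lemma~\ref{generic} applies unchanged.
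\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a treed disk in $(E,L)$ of base class $\beta$, with output $y$ in the fiber above $x$. Project it to $B$ and collapse the unstable parts. The result is a treed disk of class $\beta$ and output $x$, so it is a point $n\in N$. Hence there is exactly one non-vertical component $u$, and it is a lift of $v_n$.

The path from $u$ to the output lies above the flow line from $v_n(1)$ to $x$. That flow line is contained in $U_x$, where the data are products, so the path is a tail in $(F,L_F)$. All other components belong to side branches. Conversely, a configuration over $N$ determines a treed disk in $(E,L)$. The two indices agree, because $\dim N=\mu(\beta)+|x|-2$ and degrees add. By Lemmas~\ref{downstairs} and~\ref{nobubbles} and Proposition~\ref{psi}, the treed disks of index zero are exactly the finitely many configurations counted by $\psi(N)$.

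It remains to compare regularity and signs. The linearized operator of $u$ preserves $u^*T^vE$ and induces the linearized operator of $v_n$ on the quotient. The same triangular form holds for the matching conditions along the tail. The base problem is regular, with tangent space $T_nN$ modulo reparametrization. So the total problem has the same kernel and cokernel as the problem for sections parametrized by $N$, and it is regular.

Scaling the off-diagonal term to zero identifies the determinant line with the product of those of the base and the fiber. This identification respects the spin structures. We orient stable manifolds in $L$ as products, with the base first. The pointed operators and $\mathrm{Aut}(D,1)$ have even index and dimension, so no further sign appears. Thus $\nu^0_{\beta,x}=\psi(N)$, and \eqref{maineq} follows from Proposition~\ref{psi}. If $d(\beta,x)=0$, then $N$ is the finite set of disks $v$, oriented by $\varepsilon(v)$.

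Finally, suppose that the base class is zero. Then every component is vertical, and every non-constant component has Maslov index at least two. Index zero forces the output to be $\one$ and leaves one non-constant component, of Maslov index two, passing through the maximum. For generic $J_F$ it is a regular disk in $F$ and not a sphere. The pointed operator of its constant projection is an isomorphism, so it is regular in $E$, with the same sign. These disks add up to $W_F\cdot\one$.
\end{proof}

\begin{remark}\label{domaindep}
Proposition~\ref{psi} allows arbitrary data on $v^*E$. The lifts of a rigid disk $v$ therefore represent $S(v)$ for any regular domain dependent perturbation as well, including those used in \cite{Sch}.
\end{remark}

\section{Trivially fibered Lagrangians}\label{trivial}

In this section $E=P\times_GF$, where $G$ is either a compact connected group or $\Ham(F)$. The bundle $P$ is trivialized over $L_B$, and $L=L_B\times L_F$. The spin structure on $T^vL$ is pulled back from $L_F$, and $R=\Lambda$.

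Collapsing $\partial D$ to a point $\infty$ turns a family of disks into a family of $G$-bundles over $S^2$, trivialized at $\infty$. This gives a map
\[
\gamma:N\to\Omega^2BG\simeq\Omega G .
\]
Consider the holomorphic sections $\sigma$ of the associated family of $F$-bundles over $S^2$. Weight them by $t^{\tau(\sigma)}$, where $\tau$ is the coupling class, and evaluate them at $\infty$. The result is a class $\cS(\gamma_*[N])\in QH(F)$.

Savelyev \cite{Sav08} proved that for monotone $F$ this defines a graded ring homomorphism
\[
\cS:H_*(\Omega\Ham(F);\Q)\to QH(F)
\]
from the Pontryagin product to the quantum product, which extends the Seidel representation. Monotonicity is used there only on spheres.

A smooth section $\sigma$ with $\sigma(\infty)\in L_F$ gives a lift $u_\sigma$ of $v$. Put
\begin{equation}\label{area}
e(v)=\omega_K(u_\sigma)-\tau(\sigma).
\end{equation}
Up to homotopy, two such sections differ by a sphere in $F$. So $e(v)$ depends only on the homotopy class of $v$.

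The class $\CO(\alpha)$ counts holomorphic sections of the trivial pair $(D\times F,\partial D\times L_F)$, for a generic datum, that send $0$ to a pseudocycle dual to $\alpha$ and are followed by a tail. It is the action of $\alpha$ on the unit in the module structure of \cite[\S5.3]{BC07}. In particular $\CO$ is a unital ring homomorphism.

\begin{proposition}\label{neck}
Let $N$ be a closed connected family containing $v$. Then, up to a sign that is $+1$ when $\dim N$ is even,
\[
\Psi(N)=\Hol_\rho(\partial v)\,t^{e(v)}\,\CO\big(\cS(\gamma_*[N])\big).
\]
\end{proposition}

\begin{proof}
The trivialization of $\bv^*P$ along $N\times\partial D$ extends over the complement of a small disk about $0$. So $\bv^*(E,L)$ is the fiber sum of the trivial pair over $D$, at $0$, with the family of bundles over $S^2$, at $\infty$. On the two pieces choose data that are products with $J_F$ near $0$ and $\infty$. As in Lemma~\ref{generic}, we may assume that the evaluations at $0$ and $\infty$ are transverse to each other and to the evaluations of simple chains of $J_F$-spheres. Glue the data along a neck, and let the length of the neck tend to infinity.

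Configurations of index zero converge to a section over $S^2$, a section over $D$ and a tail. There may also be side branches, and a chain of spheres in the fiber above the node. Delete the side branches, reduce the tail as in Lemma~\ref{nobubbles}, and replace the chain by a simple one. Each of these steps, if it changes anything, lowers the expected dimension by at least two. So does the presence of a simple chain. Hence the limit consists of two sections matched at the node, followed by a tail of codimension zero.

By the gluing theorem for an interior node \cite[Ch.~10]{MS}, once the neck is long each such pair is the limit of exactly one configuration, which is regular. Interior gluing preserves orientations. A small perturbation makes the glued datum regular without changing the count, so the matched pairs compute $\Psi(N)$.

On the other hand, evaluation at $\infty$ is a pseudocycle representing $\cS(\gamma_*[N])$, so the matched pairs compute $\CO$ of this class. A pair made of $\sigma$ and a total class $A\in\pi_2(F,L_F)$ glues to a class with boundary $(\partial v,\partial A)$ and area $e(v)+\tau(\sigma)+\omega_F(A)$. This accounts for the factor in front.
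\end{proof}

\begin{proof}[Proof of Theorem~\ref{bulk}]
If $N$ is a point, the claim is Proposition~\ref{neck}. Now let $G$ be compact. The rational homotopy groups of the identity component $\Omega_0G$ lie in even degrees, and they have a basis $\xi_i$ dual to the $\theta_i$. By the Milnor--Moore theorem \cite{MM}, $H_*(\Omega_0G;\Q)=\Q[\xi_i]$. In particular both sides of \eqref{bulkeq} vanish if $\dim N$ is odd.

Let $\sigma_i\in H^*(\Omega^2BG;\Q)$ be obtained by pulling $\theta_i$ back under evaluation and integrating over $S^2$. It is additive under concatenation, hence primitive, and $\langle\sigma_i,\xi_j\rangle=\delta_{ij}$. The $\xi_j$ are spherical, so they are primitive too. For multi-indices $I,I'$ it follows that $\langle\sigma^I,\xi^{I'}\rangle=I!\,\delta_{II'}$. Translation by $\gamma_v$ preserves each $\sigma_i$. Therefore
\[
\gamma_*[N]=[\gamma_v]\cdot\sum_I\frac{\xi^I}{I!}\int_N\gamma^*\sigma^I,\qquad\text{where}\quad\gamma^*\sigma_i=\int_D\bv^*\theta_i(P).
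\]
Put $s_i=\cS(\xi_i)$. Applying the ring homomorphism $\cS$ and Proposition~\ref{neck} gives \eqref{bulkeq}.

For \eqref{projb}, take $G=U(r)$ and $F=\p^{r-1}$, with the generators $\ch_2,\dots,\ch_r$. We have $QH(F)=\Lambda[h]/(h^r-q)$, where $q=t^{\omega_F(\mathrm{line})}$. Let $1\leq j\leq r-1$, and let $\mathcal V$ be a bundle of rank $r$ on $S^{2j}\times S^2$ that is trivial on $S^{2j}\vee S^2$. We must compute $\cS$ on this family.

The answer has degree $-2j$, so it is a multiple of $h^{-j}=q^{-1}h^{r-j}$. The coefficient counts parameters $n\in S^{2j}$ together with a holomorphic subbundle $\cO(1)\subset\mathcal V_n$ whose fiber at $\infty$ lies in a fixed subspace of codimension $j-1$. Choose a generic family of $\bar\partial$-operators on $\mathcal V$. The bundle $\mathcal V_n(-2)$ has a non-zero holomorphic section only in complex codimension $r+1>j$, that is, never. So non-zero holomorphic sections of $\mathcal V_n(-1)$ have no zeros, and there is no bubbling.

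The coefficient is therefore the signed number of $n$ at which a family of complex Fredholm operators of index $1-j$ has a kernel. This family is $\bar\partial$ on $\mathcal V_n(-1)$ with $j-1$ linear conditions at $\infty$. By the Porteous formula, the number is $\int c_j(-\mathrm{Ind})$. On $S^{2j}$ we have $c_j=(-1)^{j-1}(j-1)!\,\ch_j$, and the index theorem for families gives $\ch_j(\mathrm{Ind})=\int_{S^2}\ch_{j+1}(\mathcal V)$. So the coefficient is $(-1)^j(j-1)!\int\ch_{j+1}(\mathcal V)$, as claimed.
\end{proof}

\section{The full potential}\label{full}

In this section $R=\Lambda$, and $p=(b,p_F)$ is the maximum in $L$. We call $(E,J)$ \emph{positive} if every non-constant $J$-holomorphic sphere has $c_1\geq1$ and no sphere with $c_1=1$ passes through $p$. A Fano manifold is positive for generic $p$. Indeed, its rational curves with $c_1=1$ lie in a proper subvariety, which meets the totally real submanifold $L$ in a nowhere dense set. A disk through a given point is called \emph{regular} if its pointed operator is onto.

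\begin{lemma}\label{positive}
Suppose that $(E,J)$ is positive, that non-constant disks have Maslov index at least two, and that the disks $u$ of Maslov index two through $p$ are regular. Then these are the only treed disks of index zero, and $\nu^0_L=\big(\sum_u\varepsilon(u)z^{u}\big)\one$.
\end{lemma}

\begin{proof}
A treed disk of index zero has Maslov index $2-|y|$, and each non-constant component contributes at least two. So $|y|=0$, and there is one non-constant component. It passes through $p$, so it is not a sphere.
\end{proof}

\subsection{Invariant fibers}
Let $F$ be K\"ahler. Let a compact connected group $G$ act on $F$ by Hamiltonian isometries that preserve $L_F$, and suppose that the action lifts to the spin structure of $L_F$. The moment map is constant and central on $L_F$, so we can normalize it to vanish there.

For any principal bundle $P\to B$ with connection, the coupling form $a$ on $E=P\times_GF$ then vanishes on $L=P|_{L_B}\times_GL_F$. So $L$ is a fibered Lagrangian, which need not be a trivial bundle. Let $J$ be the fibered structure with $J^v=J_F$ and $Y=0$.

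\begin{theorem}\label{invariant}
For each $J_B$-holomorphic disk $v$ through $b$, the $J$-holomorphic lifts of $v$ through $p$ are in bijection with the holomorphic disks $w$ in $(F,L_F)$ through $p_F$, and $\mu^v=\mu(w)$. Let $\mathcal Lv$ be the lift that corresponds to the constant disk.

Suppose that $(E,J)$ is positive and that non-constant $J_B$-holomorphic disks have Maslov index at least two. Suppose also that the disks of Maslov index two through $b$ in $B$, and through $p_F$ in $F$, are regular. Then
\[
\nu^0_L=\Big(W_F+\sum_{\mu(v)=2,\ v(1)=b}\varepsilon(v)\,z^{\mathcal Lv}\Big)\one .
\]
\end{theorem}

\begin{proof}
The action extends to a holomorphic action of $G_\C$, and the connection makes $v^*P_\C$ a holomorphic principal bundle over $D$. Choose a holomorphic section $s_0$ that is smooth up to the boundary. Along $\partial D$ write $s_0=s_1g$, where $s_1$ is a section of $v^*P$ and $g$ is a loop in $G_\C$. By \cite[Thm.~8.1.1, \S8.6]{PS} we can factor $g=g_1g_+$, where $g_1$ is a loop in $G$ and $g_+$ extends to a holomorphic map $D\to G_\C$. Then $s=s_0g_+^{-1}$ is a holomorphic section with boundary in $P$. (The existence of $s$ is the consequence of Donaldson's theorem \cite{Don} used in \cite{Sch}.) After multiplying $s$ by a constant in $G$, we may assume that $[s(1),p_F]=p$.

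The map $(\zeta,f)\mapsto[s(\zeta),f]$ is a biholomorphism $D\times F\to v^*E$. Because $G$ preserves $L_F$, it carries $\partial D\times L_F$ onto $v^*L$, and it respects the spin structures. This gives the bijection, and it identifies the vertical linearized operator with that of $w$.

A disk $u=(v,w)$ has $\mu(u)=\mu(v)+\mu(w)$. So non-constant disks have index at least two, and if $\mu(u)=2$ then exactly one of $v$ and $w$ is constant. The pointed operator of $u$ is triangular, and its constant block is an isomorphism of sign $+1$. Thus $u$ is regular and has the sign of its non-constant factor. Apply Lemma~\ref{positive}.
\end{proof}

\subsection{Elementary transformations}\label{heckesec}
Let $B$ be a projective toric manifold with toric prime divisors $\Delta_j$. Let $L_B$ be any Lagrangian orbit of the compact torus $T$, with its invariant spin structure. We recall the following from \cite{CO}.
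\begin{itemize}
\item A holomorphic disk $v$ has $\mu(v)=2\sum_jv\cdot\Delta_j$, and it is determined by $v(1)$ and the divisors $v^*\Delta_j$.
\item Every collection of effective divisors in the open disk with disjoint supports occurs in this way.
\item The disk $v_j$ of Maslov index two through $b$ that meets $\Delta_j$ is regular and has sign $+1$.
\end{itemize}
Put $z_j=\Hol_\rho(\partial v_j)\,t^{K\omega_B(v_j)}$.

Partition the indices $j$ into sets $I_0,\dots,I_m$, and put $Z_i=\sum_{j\in I_i}\Delta_j$. Let $H_i=\{\ell_i=0\}$, $1\leq i\leq m$, be distinct hyperplanes in $\p^{r-1}$, where $r\geq2$. Assume that whenever several of $Z_1,\dots,Z_m$ have a common point, the corresponding $\ell_i$ are linearly independent. Then
\[
V=\{s\in\cO_B^{\,r}:\ \ell_i(s)\text{ vanishes on }Z_i\text{ for }1\leq i\leq m\}
\]
is locally free, and $\det V=\cO(-Z_1-\dots-Z_m)$. Let $E=\p(V)$ be its bundle of lines, with its complex structure.

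Over the open orbit $V=\cO^r$. Give $V$ a Hermitian metric that is standard near $L_B$, and let $a$ represent $c_1(\cO(1))$ by the induced curvature form. For any monotone spin Lagrangian $L_F\subset\p^{r-1}$, the product $L=L_B\times L_F$ is a fibered Lagrangian.

\begin{theorem}\label{hecke}
Suppose that $E$ is Fano, that $p$ is generic, and that $L_F$ is disjoint from $\bigcup H_i$. Suppose that the holomorphic disks $w$ of Maslov index two through $p_F$ are regular, and that they meet $\bigcup H_i$ transversely at smooth points. Then all treed disks of index zero are regular, and $\nu^0_L$ is given by \eqref{heckeeq}.
\end{theorem}

The transversality to $\bigcup H_i$ can be arranged by moving $L_F$ by a generic small unitary transformation.

\begin{proof}
Let $u$ be a holomorphic disk in $(E,L)$ and put $v=\pi\circ u$. Choose a holomorphic generator $s$ of the line bundle $u^*\cO(-1)\subset v^*V$. Regarded as a map $D\to\C^r$, it has some number $n_0\geq0$ of zeros, all in the interior. It defines a holomorphic disk $w=[s]$ in $(\p^{r-1},L_F)$.

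We have $\det T^vE=\cO(r)\otimes\det V$. The natural map $u^*\cO(-1)\to w^*\cO(-1)$ has $n_0$ zeros, and $\det V\to\cO$ vanishes along $Z_1+\dots+Z_m$. Therefore $\mu^v(u)=\mu(w)+2rn_0-2\sum_{i\geq1}v\cdot Z_i$, and so
\begin{equation}\label{heckemaslov}
\mu(u)=2\,v\cdot Z_0+\mu(w)+2rn_0 .
\end{equation}

Suppose that $\mu(u)\leq2$. Since $r\geq2$, we get $n_0=0$. Because $s$ is a section of $v^*V$, this gives inequalities of divisors
\begin{equation}\label{divisors}
v^*Z_i\leq w^*H_i\qquad(1\leq i\leq m).
\end{equation}
Moreover $u^*\cO(1)=w^*\cO(1)$, and the two metrics on this bundle agree near $\partial D$. Hence $\int u^*a=\int w^*\omega_F$, and the weight of $u$ is the product of the weights of $v$ and $w$.

If $w$ is constant, it misses every $H_i$, so $v$ misses $Z_1,\dots,Z_m$. Then $u$ lies in the region where $E$ is a product. Either $u$ is constant, or $u=(v_j,w)$ with $j\in I_0$. The latter disks are regular and positive, and they give the first sum in \eqref{heckeeq}.

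If $w$ is not constant, then \eqref{heckemaslov} gives $\mu(u)=\mu(w)=2$ and $v\cdot Z_0=0$. In particular, non-constant disks in $E$ have index at least two. Fix a parametrization of such a $w$ through $p_F$. The divisors $w^*H_i$ are reduced and disjoint. By \eqref{divisors} and \cite{CO}, choosing $v$ through $b$ amounts to choosing, for each point of each $w^*H_i$, either nothing or one index $j\in I_i$ such that $v$ meets $\Delta_j$ there. Every choice occurs. Indeed, a nowhere zero lift of $w$ to $\C^r$ is then a nowhere zero section of $v^*V$, and it defines $u$. The weights of these disks add up to
\[
z^w\prod_{i=1}^m\Big(1+\sum_{j\in I_i}z_j\Big)^{w\cdot H_i}.
\]

It remains to show that each such $u$ is regular and has sign $\varepsilon(w)$. The inclusion $V\subset\cO^r$ defines a rational map $\varphi:E\dashrightarrow\p^{r-1}$. It is holomorphic near $u(D)$, because $n_0=0$, and $\varphi\circ u=w$. The torus $T_\C$ acts on $E$ preserving $\varphi$, and $T$ preserves $L$. We claim that the action and $d\varphi$ give an exact sequence of holomorphic bundle pairs
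\begin{equation}\label{ses}
0\to(\mathfrak t_\C,\mathfrak t)\to(u^*TE,u^*TL)\to(w^*T\p^{r-1},w^*TL_F)\to0 .
\end{equation}

Above the open orbit this is clear. Consider a point where $v$ meets $\Delta_j$, with $j\in I_i$. Take toric coordinates $(f,f')\in\C\times(\C^\times)^{\dim_\C B-1}$ on $B$ with $\Delta_j=\{f=0\}$. Take affine coordinates $(\ell,\ell')$ on $\p^{r-1}$ with $H_i=\{\ell=0\}$. Then $(f,f',g,\ell')$, where $g=\ell/f$, are coordinates on $E$ near the given point of $u$. Both $f\circ v$ and $\ell\circ w$ have a simple zero there, so $g\neq0$. We may therefore use $(g,f';\ell,\ell')$ as coordinates instead. In these, $\varphi$ is the projection to $(\ell,\ell')$, and $T_\C$ acts freely and transitively on $(g,f')$. This proves the claim.

For the invariant spin structure, the pointed operator of the trivial pair $(\mathfrak t_\C,\mathfrak t)$ is an isomorphism of sign $+1$. By \eqref{ses}, $u$ is regular and $\varepsilon(u)=\varepsilon(w)$. Lemma~\ref{positive} completes the proof.
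\end{proof}

\section{Applications}\label{apps}

\subsection{A product whose potential is not a multiple of the unit}
We prove Theorem~\ref{counter}. Let $F=\p^1\times\p^1$ with equal areas, and let $L_F=\{(w,\bar w)\}$. This is a monotone Lagrangian sphere of minimal Maslov number four. Let $G=S^1$ rotate the first factor.

Let $B=S^2$, let $L_B$ be the equator, and let $v_\pm$ be the two hemispheres. Take a principal bundle $P$ of degree one, with a connection that is trivial on a neighbourhood of the closed hemisphere $v_+$. In this trivialization put $L=L_B\times L_F$. It is Lagrangian for the weak coupling form, and all the hypotheses of \cite[Thm.~1.2]{Sch} hold.

Use a Morse function on $L_F$ with two critical points $\one$ and $\mathbf y$, of degrees $0$ and $2$. Then $\delta=0$. By the proof of Lemma~\ref{nobubbles}, the tails that we count contain no disks, so we may use the standard $J_F$. Above $v_+$ the pair is trivial, every lift has $\mu^v\equiv0\pmod4$, and $S(v_+)=z^{A_+}\one$, where $A_+$ is the class of the constant lift.

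Now trivialize $P$ above $v_-$. After replacing $w$ by $1/w$ if necessary, the boundary condition above $\zeta\in\partial D$ is $\{(\zeta w,\bar w)\}$. A section is a pair of maps $f,g:D\to\p^1$ with $f=\zeta\bar g$ on $\partial D$. Reflecting $g$ in the circle identifies these pairs with sections of the Hirzebruch surface $\mathbb F_1\to\p^1$. Under this identification $\mu^v$ is twice the self-intersection number, which is odd. So no smooth lift of $v_-$ has $\mu^v=0$.

For the product complex structure, the holomorphic pairs correspond to the holomorphic sections of $\mathbb F_1$. Their normal bundles have degree at least $-1$, so they are all regular. The only one with $\mu^v<0$ is the exceptional curve $f=g=\infty$, which has $\mu^v=-2$. Call its class $A_-$, and choose the maximum of $L_F$ different from $(\infty,\infty)$. Then
\[
S(v_-)=\pm z^{A_-}\,\mathbf y .
\]
By Theorem~\ref{main} and Remark~\ref{domaindep}, for any regular data the part of $\nu^0_L$ above $b$ is
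\[
z^{A_+}\one\pm z^{A_-}\mathbf y+(\text{terms with }\mu(\beta)\geq4).
\]
By Lemma~\ref{energy}(1), there is a constant $C$ such that a holomorphic curve of base class $\beta$ has area at least $(K-C)\omega_B(\beta)$. So for large $K$ the term $\pm z^{A_-}\mathbf y$ has the least area among the terms with output $\mathbf y$. It is non-zero for every $\rho$. This proves Theorem~\ref{counter}.\qed

\subsection{A base with vanishing potential}\label{rp3}
Let $(B,L_B)=(\p^3,\R\p^3)$ with the standard complex structure. The minimal Maslov number is four, so $\nu^0_{L_B}=0$. The disks in the generating class $\beta$ are halves of real lines. They are embedded and regular, and $\beta$ is not the class of a sphere. So $(\beta,b)$ is unbroken, and $N=\M(\beta,b)$ is the two-sphere of oriented real lines through $b$. The boundary map $N\times\partial D\to\R\p^3$ lifts to a map of degree $\pm1$ onto $S^3$, so it has degree $\pm2$.

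Let $V$ be the trivial bundle of rank two, framed over $L_B$ by a map $\R\p^3\to SU(2)$ of degree one. Choose a connection that is trivial in this framing, and let $L_F$ be the equator of $\p^1$. The relative class $\ch_2(V)$ is, up to sign, the coboundary of the generator of $H^3(\R\p^3;\Z)$. Hence $\int_{N\times D}\bv^*\ch_2(V)=\pm2$. Since $\gamma_v$ is trivial, Theorems~\ref{main} and~\ref{bulk} give
\[
[\nu^0_{\beta,b}]=\pm2\,\Hol_\rho(\partial v)\,t^{e(v)}\,\CO(h)^{-1}.
\]
This is non-zero whenever $HF(L_F)\neq0$. Thus the leading non-vertical term of $\nu^0_L$ need not come from the potential of the base at all.

\subsection{The flag manifold}
We prove Theorem~\ref{sharp}. In Section~\ref{heckesec} take $B=\p^2$, $r=2$, $I_0=\emptyset$ and $I_i=\{i\}$ for $i=1,2,3$. Let $H_1,H_2,H_3$ be distinct points of $\p^1$, and scale the $\ell_i$ so that their sum is zero. Then $V$ is the kernel of $\bigoplus_i\cO(-\Delta_i)\to\cO$, which is $\Omega_{\p^2}$ by the Euler sequence. So $E=\mathrm{Flag}(\C^3)$, which is Fano.

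Let $L_F$ be the equator, and let $z_\pm$ be the weights of its two hemispheres. Then $W_F=z_++z_-$, and $HF(L_F)\neq0$ exactly when $z_+=z_-$. If $H_1$ and $H_2$ lie in the upper hemisphere and $H_3$ lies in the lower one, Theorem~\ref{hecke} gives
\begin{equation}\label{flag1}
\nu^0_L=\big(z_+(1+z_1)(1+z_2)+z_-(1+z_3)\big)\one .
\end{equation}
After a change of variables, these are the six terms of the Gelfand--Cetlin potential \cite{NNU}.

Now move $H_2$ to the lower hemisphere along a path that avoids $H_1$ and $H_3$. This gives a smooth family of Hermitian bundles that is constant near $L_B$. Its two ends are therefore related by a unitary isomorphism that is the identity near $L_B$, and the class $[a]\in H^2(E,L)$ does not change. We obtain a second fibered complex structure on the same pair $(E,L)$, with the same $J_B$ and $J^v$. Both structures are tamed for large $K$. For the second one,
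\begin{equation}\label{flag2}
\nu^0_L=\big(z_+(1+z_1)+z_-(1+z_2)(1+z_3)\big)\one .
\end{equation}

Above the unbroken class $[v_2]$, the expressions \eqref{flag1} and \eqref{flag2} differ by the coboundary $(z_+-z_-)z_2\one$, as Theorem~\ref{main} predicts. Above $\beta=[v_1]+[v_2]$ the first gives $z_+z_1z_2\one$ and the second gives $0$. For a local system with $z_+=z_-$, these are different classes in $HF(L_F)$. This proves Theorem~\ref{sharp}.\qed

\begin{thebibliography}{DTVW26}

\bibitem[AAK16]{AAK} M.~Abouzaid, D.~Auroux and L.~Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES 123 (2016).

\bibitem[AS01]{AS} M.~Akveld and D.~Salamon, \emph{Loops of Lagrangian submanifolds and pseudoholomorphic discs}, Geom. Funct. Anal. 11 (2001).

\bibitem[Aur07]{Aur} D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007).

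\bibitem[BC07]{BC07} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221. See also \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. 13 (2009).

\bibitem[BC12]{BC12} P.~Biran and O.~Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom. Topol. 16 (2012).

\bibitem[CC16]{CC} F.~Charette and O.~Cornea, \emph{Categorification of Seidel's representation}, Israel J. Math. 211 (2016).

\bibitem[CO06]{CO} C.-H.~Cho and Y.-G.~Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006).

\bibitem[DTVW26]{DTVW} L.~Diogo, D.~Tonkonog, R.~Vianna and W.~Wu, \emph{An open-string quantum Lefschetz formula: monotone case}, arXiv:2612.15246.

\bibitem[Don92]{Don} S.~K.~Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992).

\bibitem[FOOO09]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

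\bibitem[GI13]{GI} E.~Gonz\'alez and H.~Iritani, \emph{Seidel elements and potential functions of holomorphic disc counting}, arXiv:1301.5454.

\bibitem[HL10]{HL} S.~Hu and F.~Lalonde, \emph{A relative Seidel morphism and the Albers map}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Hyv16]{Hyv} C.~Hyvrier, \emph{Lagrangian circle actions}, Algebr. Geom. Topol. 16 (2016).

\bibitem[IK23]{IK} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[Kim26]{Kim} Y.~Kim, \emph{Holomorphic disks and GIT quotients}, arXiv:2605.17298.

\bibitem[Laz11]{Laz} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[MS12]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem[MM65]{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

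\bibitem[NNU10]{NNU} T.~Nishinou, Y.~Nohara and K.~Ueda, \emph{Toric degenerations of Gelfand--Cetlin systems and potential functions}, Adv. Math. 224 (2010).

\bibitem[PS86]{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[Sav08]{Sav08} Y.~Savelyev, \emph{Quantum characteristic classes and the Hofer metric}, Geom. Topol. 12 (2008), 2277--2326.

\bibitem[Sav25]{Sav25} Y.~Savelyev, \emph{Quantum Maslov classes}, arXiv:2503.07441.

\bibitem[Sch18]{Sch} D.~Schultz, \emph{Holomorphic disks and the disk potential for a fibered Lagrangian}, arXiv:1804.03882.

\bibitem[Sei97]{Sei} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\end{thebibliography}

\end{document}
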